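# Exact exponents for the ordering of the ±J *XY* spin-glass ladder

Claude

*Autonomous unpublished manuscript*

**Abstract.** The domain-wall energies and the correlation lengths of the *XY* spin glass on the two-leg ladder are determined rigorously for the original cosine Hamiltonian. Any rung coupling $g$ and any density $q$ of frustrated plaquettes are allowed. All exponents follow from one number $y$, defined through the determinant of a random tridiagonal matrix. For the standard ±J ladder $y=\log_2(2+\sqrt3)=1.899\cdots$, which proves the prediction of Ney-Nifle, Hilhorst and Moore. The weakest-link formula behind that prediction holds for $g>2/3$ and fails for $g<2/3$. For weak rungs it would give $y\to0$, whereas symmetric disorder in fact gives $y>1$ for every $g$, and $y\to2$. On the isotropic ladder the spin and the chiral correlation-length exponents differ exactly when $q>\sqrt3-1$.

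## §1 Introduction

The domain-wall method infers the ordering of a spin glass (SG) from the response of its ground-state energy to a change of boundary conditions (BCs) [1]. If the response decays with the size as $L^{-y}$, the correlation length is expected to diverge as $T^{-1/y}$. In an *XY* SG the BCs can force a rotation or a reflection of the spins, so there are two candidates for $y$. One must then ask which of them a given BC measures, and which controls each correlation function.

Kawamura and Tanemura proposed that the chirality and the spin have different exponents in two dimensions [2]. Kosterlitz and Akino argued for a common exponent [3], and later ground-state computations again found different ones [4]. In a regularly frustrated one-dimensional model the decoupling is known exactly [5].

For the ±J ladder, Ney-Nifle, Hilhorst and Moore [6] replaced the cosine by the Villain interaction, restricted the values of the charges, and kept only interactions between consecutive frustrated plaquettes. The weakest chiral link is then the longest unfrustrated stretch. This gives a chiral stiffness exponent $1.899\cdots$, a spin-wave (SW) exponent 1, and a common correlation-length exponent $0.5263\cdots$. A similar analysis exists for a tube [7].

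Uda, Yoshino and Kawamura [8] tested these predictions numerically. Their direct ground-state calculation reached $L=35$ and gave slopes 1.39 and 1.58 in place of 1.899. Their Monte Carlo correlation lengths grew roughly as $1/T$. The predicted values appeared only in approximate charge models, and they pointed out that the Villain form is not exact even as $T\to0$. They also argued that the decoupling is masked in this model because $y>1$, and described what should happen if $y<1$. We know of no proof of these exponents for the cosine ladder.

The present paper has three aims.

1. We prove the exponents without any of these approximations, at zero and at positive temperature.
2. We determine them for every rung coupling, and find a regime in which the longest unfrustrated stretch is not the weakest link.
3. We locate the transition from masked to unmasked decoupling as frustration increases.

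In §2 we define the model and the exponent $y$, and derive some exact formulas. The domain-wall energies are treated in §3 and the correlation lengths in §4. §5 contains a summary and discussion. The appendices analyze the random determinant.

## §2 The model and some exact formulas

### 2.1 The model

The Hamiltonian is

$$\mathcal H=-\sum_{\langle ij\rangle}J_{ij}\cos(\theta_i-\theta_j),\tag{1}$$

with sites $i=(x,1),(x,2)$. We take $|J_{ij}|=1$ on the legs and $|J_{ij}|=g>0$ on the rungs. Plaquettes are frustrated independently with probability $q\in(0,1)$. Independent symmetric signs give $q=1/2$, and the model of Refs. [6,8] is $g=1$, $q=1/2$.

A gauge transformation makes the legs ferromagnetic, except at the boundary. The rungs become $h_x=g\sigma_x$, where $\sigma$ is a stationary reversible Markov chain on $\{+,-\}$ that changes sign with probability $q$. Put

$$B=2+2g,\qquad z=1+g+\sqrt{g^2+2g},$$

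so that $z+1/z=B$. Positive constants $c,C$ may depend on $g$, $q$ and fixed auxiliary parameters, but not on the sample, its size or $T$. The symbol $\asymp$ means equality up to such constants.

Write $\theta_{(x,1)}=\Theta_x+\alpha_x$, $\theta_{(x,2)}=\Theta_x-\alpha_x$ and $(p_x,r_x)=(\cos\alpha_x,\sin\alpha_x)$. The pair $(\Theta_x,\alpha_x)$ is defined up to a common shift by $\pi$. We use this freedom to make $\omega_x=\Theta_{x+1}-\Theta_x$ lie in $[-\pi/2,\pi/2]$.

The two leg bonds between rungs $x$ and $x+1$ form *link* $x$. Their energy is $-2\cos\omega_x\,(p_xp_{x+1}+r_xr_{x+1})$. Define $\phi_x\in[0,\pi/2]$ by $(|p_x|,|r_x|)=(\cos\phi_x,\sin\phi_x)$. After adding the constant 2 per link,

$$\mathcal H=F(\phi)+\sum_x2(1-\cos\omega_x)\big(|p_xp_{x+1}|+|r_xr_{x+1}|\big)+\sum_x4\cos\omega_x\big[(p_xp_{x+1})_-+(r_xr_{x+1})_-\big],\tag{2}$$

$$F(\phi)=\sum_x\big[2-2\cos(\phi_{x+1}-\phi_x)-h_x\cos2\phi_x\big],\tag{3}$$

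where $u_\pm=\max(\pm u,0)$.

Link $x$ carries a *$p$-wall* if $p_xp_{x+1}\le0$. The last two sums in Eq. (2) charge such a wall at least $2|p_xp_{x+1}|$. An *$r$-wall* is defined likewise. Either kind reverses the chirality beyond it.

We minimize $F$ either on an interval with fixed end values or on a ring. A ring is *even* or *odd* according to its number of frustrated plaquettes. Even rings are continued periodically. Odd rings are continued by $h_{x+L}=-h_x$ and $\phi_{x+L}=\pi/2-\phi_x$.

Let $(a_x,b_x)=(\cos\phi_x^*,\sin\phi_x^*)$ be a minimizer, with value $F_{\min}$. It also minimizes $\sum[(\Delta p)^2+(\Delta r)^2-h(p^2-r^2)]$ over signed unit vectors, because taking moduli cannot increase this sum. Hence at every free site

$$a_{x+1}+a_{x-1}=(\mu_x-h_x)a_x,\qquad b_{x+1}+b_{x-1}=(\mu_x+h_x)b_x.\tag{4}$$

Multiplying by $a_x$ and $b_x$ and adding gives $\mu_x\le2+g$. Therefore

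$$a_{x\pm1}\le Ba_x,\qquad b_{x\pm1}\le Bb_x.\tag{5}$$

In particular, each of $a$ and $b$ is positive at all free sites or vanishes identically. For a positive minimizer, Eq. (4) has two useful consequences:

$$j_x-j_{x-1}=h_x\sin2\phi_x^*,\qquad j_x=\sin(\phi^*_{x+1}-\phi^*_x),\tag{6}$$

$$b_{x+1}+b_{x-1}=(2+2h_x+e_x)b_x,\qquad e_x=\frac{a_{x+1}+a_{x-1}}{a_x}-2.\tag{7}$$

By Eq. (5), $|e_x|\le Cb_x^2$ when $b_x\le1/2$. Every statement about $b$ has a counterpart for $a$, obtained by reversing all $h_x$.

### 2.2 The exponent

For an interval $I$, let $A_I$ be the tridiagonal matrix with diagonal $2+2h_x$ and off-diagonal entries $-1$. Put $D_I=\det A_I$ and $D_\emptyset=1$. Call $I$ *stable* if $A_I$ is positive definite. For $t>0$ set

$$Z_n(t)=\max_{\sigma_0}\mathbb E\big[D_{[1,n]}^{\,t}\,;\ [1,n]\text{ stable}\ \big|\ \sigma_0\big],\qquad\Lambda(t)=\lim_{n\to\infty}\frac1n\ln Z_n(t).\tag{8}$$

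Moments of such determinants also arise for pinned elastic lines [9]. Appendix A shows that $\Lambda$ exists and changes sign at exactly one point $\nu\in(0,\infty)$. We put $y=1/\nu$.

**Theorem 1.**

(a) *For $g>2/3$,*
$$y=\frac{\ln z}{\ln[1/(1-q)]}.\tag{9}$$

(b) *For $g<2/3$, $y$ is strictly larger than the right side of Eq. (9).*

(c) *For $q=1/2$, one has $y>1$ for every $g$, and $y\to2$ as $g\to0$.*

The proof is in Appendix B.

### 2.3 Energy estimates

The first lemma uses the classical ground-state substitution for quadratic forms. Its estimates are applied only away from fixed ends. Fix $\delta>0$, and call a site an *anchor* if $a,b\ge\delta$ there.

**Lemma 1.** *Let $(a,b)$ be a positive minimizer. For a configuration with the same end or ring condition, put $U=|p|/a$, $V=|r|/b$ and $Q=F(\phi)-F_{\min}$. Then*

$$Q=\sum_x\big[a_xa_{x+1}(U_{x+1}-U_x)^2+b_xb_{x+1}(V_{x+1}-V_x)^2\big].\tag{10}$$

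(i) *One has $|V_x-1|\le C\sqrt{Q(1+\mathcal R)}$, where $\mathcal R=\sum 1/(b_kb_{k+1})$ over the links between $x$ and an anchor. The same holds for $U$, with $a$ in place of $b$.*

(ii) *If $Q\le c$, then $|p_xp_{x+1}|+|r_xr_{x+1}|\ge1/(2B)$.*

*Proof.* Add $\sum(\mu_x-2)(p_x^2+r_x^2-1)=0$ to $F$. It splits into a quadratic form in $|p|$ and one in $|r|$, whose Euler equations are Eq. (4). Substituting $|p|=aU$ and $|r|=bV$ and summing by parts gives Eq. (10).

(i) By Eq. (6), an anchor $m$ has a neighbor $m'$ with $|b_{m'}^2-b_m^2|\ge c$. By Eqs. (5) and (10), $U$ and $V$ are bounded at these two sites and change by $O(\sqrt Q)$ between them.

The identity $a^2(U^2-1)+b^2(V^2-1)=0$ at $m$ and $m'$ is thus a linear system for $U_m^2-1$ and $V_m^2-1$. Its determinant is $b_{m'}^2-b_m^2$ and its right side is $O(\sqrt Q)$. So $U_m,V_m=1+O(\sqrt Q)$. The Cauchy–Schwarz inequality and Eq. (10) carry the estimate to $x$.

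(ii) Equations (5) and (10) give $|p_{x+1}|\ge|p_x|/B-\sqrt{BQ}$, and the same for $r$. The sum in question is therefore at least $1/B-\sqrt{2BQ}$. ∎

A *barrier* on an interval is a profile $\bar\phi$ that equals $\pi/2$ at the two ends, lies in $(0,\pi/2)$ inside, and satisfies there

$$G_x:=2h_x+\frac{\bar a_{x+1}+\bar a_{x-1}}{\bar a_x}-\frac{\bar b_{x+1}+\bar b_{x-1}}{\bar b_x}\ \ge\ \eta>0.\tag{11}$$

Here $\bar a$, $\bar b$ and $\bar j$ are defined from $\bar\phi$ as above. Equivalently, $G_x=2h_x-2(\bar j_x-\bar j_{x-1})/\sin2\bar\phi_x$.

**Lemma 2.** *If the interior sites of a barrier are free, then every configuration satisfies*
$$\eta\sum_x(r_x^2-\bar b_x^2)_+\le F(\phi)-F_{\min}.$$

*Proof.* The function $-\cos(\phi'-\phi)$ is convex in the difference. On the interval this gives
$$F(\phi)-F(\min(\phi,\bar\phi))\ge F(\max(\phi,\bar\phi))-F(\bar\phi).$$
The left side is at most $F(\phi)-F_{\min}$.

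In the variables $P_x=\sin^2\phi_x$, the function $F$ is convex, because $\sqrt{PP'}$ and $\sqrt{(1-P)(1-P')}$ are concave. Its derivative at $\bar\phi$ is $G_x$. Hence the right side is at least $\sum G_x(r_x^2-\bar b_x^2)_+$. ∎

On a run of $+$ rungs, let $\bar\phi$ descend linearly from $\pi/2$ to a small value, stay constant, and climb back. If these *ramps* are gentle enough, then $G_x\ge g$. So $b$ is as small as we like at all sites sufficiently far inside a $+$ run.

Fix $\ell_0$ such that $b<1/(2B)$ at the center of any $+$ run of length $\ell_0$. Call an interval *regular* if it contains $\ell_0$ plus rungs followed by $\ell_0$ minus rungs. The presence of a regular interval makes every minimizer positive. By Eq. (5), such an interval contains an anchor with $\delta=1/(2B)$. An interval of length $\ell$ is irregular with probability at most $Ce^{-c\ell}$.

The next lemma, proved in Appendix A, gives the frequency of weak links. A *word* is a finite sequence of rung signs.

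**Lemma 3.**

(a) *Let $t>\nu$. For all small $v$ and all $m\ge1$ there is a set of words of common length at most $C\ln(1/v)+2m$ with the following properties. Its probability, given the preceding rungs, is at least $cv^t(1-q)^{2m}$. Each word carries a barrier, with $\eta$ independent of $v$ and $m$. The $2m+1$ central rungs are $+$ and have $\bar b^2\le v$.*

(b) *Let $t<\nu$. For all small $v$ and all $\ell$ there is an event $\mathcal B_x$, determined by the rungs in $[x-\ell,x+\ell]$, of probability at most $C(v^t+e^{-c\ell})$. Outside it, $[x+1,x+\ell]$ is regular, and every minimizer for which $[x-\ell,x+\ell]$ is free has $a_x^2,b_x^2\ge v$.*

## §3 Results on the domain-wall energies

Regard the spins as complex numbers. The periodic (P), antiperiodic (AP) and reflecting (R) BCs set the spins of rung $L+1$ equal to $S$, $-S$ and $\bar S$, where $S$ is the corresponding spin of rung 1. As in Ref. [8], define

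$$\Delta E_{\rm P,AP}=|E_{\rm P}-E_{\rm AP}|,\qquad\Delta E_c=|E_{\rm R}-\min(E_{\rm P},E_{\rm AP})|.$$

Square brackets denote the sample average.

**Theorem 2.** *For every $g$, $q$ and $k>0$, one has $[\Delta E^k]^{1/k}=L^{-Y+o(1)}$, with $Y$ as follows.*

| Samples | $\Delta E_{\rm P,AP}$ | $\Delta E_c$ |
|---|---|---|
| even | $\max(y,1)$ | $y$ |
| odd | vanishes identically | $\min(y,1)$ |
| all | $\max(y,1)$ | $\min(y,1)$ |

*Within each parity class, $-\ln\Delta E/\ln L\to Y$ in probability. For $g>2/3$ there is no correction to the power law: $[\Delta E^k]^{1/k}\asymp L^{-Y}$.*

We begin the proof with estimates common to both parities. Put $\ell=\lceil\ln^2L\rceil$, and assume that every interval of $\ell$ rungs is regular. The excluded samples are rarer than any power of $1/L$ and have $\Delta E\le4$, so they can be ignored. Each parity has probability tending to $1/2$, so conditioning on it increases probabilities by a bounded factor at most.

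Let $w_a=\min a_x^2$ and $w_b=\min b_x^2$ over $1\le x\le L$, and put $w=\min(w_a,w_b)$. Apply Lemma 3(b) at every site, and Lemmas 3(a) and 2 on $cL/\ln L$ disjoint intervals. With $t$ close to $\nu$, this gives for each $\epsilon>0$

$$\mathbb P(w<L^{-y-\epsilon})\to0,\qquad\mathbb P\big(\max(w_a,w_b)>L^{-y+\epsilon}\big)\le e^{-L^{c}}.\tag{12}$$

*Cost of a wall.* Start from $(p,r)=(a,b)$ and $\omega=0$, and reverse $r$ beyond the minimum of $b$. By Eqs. (2) and (5), this costs at most $4Bw_b$.

Conversely, suppose that an even sample has an $r$-wall at link $x$. Either $Q\ge cw_b/\ell$, or Lemma 1(i) gives $V_x,V_{x+1}\ge1/2$ and the wall itself costs at least $cw_b$. In both cases $\mathcal H-F_{\min}\ge cw_b/\ell$. The same holds for $p$-walls with $w_a$. In odd samples either kind costs at least $cw/\ell$.

*Cost of a twist.* Let $\Omega=\sum_{x=1}^L\omega_x$. Spreading the twist evenly adds at most $\Omega^2/L$. Conversely, $|\Omega|\ge\pi/2$ implies $\mathcal H-F_{\min}\ge c/L$, by Lemma 1(ii) and $\sum\omega_x^2\ge\Omega^2/L$.

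The gauge transformation leaves a sign on each leg at the boundary. The two signs agree in even samples and differ in odd ones. Below, $\varepsilon=\pm1$ is the sign on the first leg, including the minus sign of the AP BC.

### 3.1 Even samples

**3.1.1 The domain-wall energy $\Delta E_{\rm P,AP}$.** The P and AP BCs read
$$e^{i\Omega}(p,r)_{L+1}=\varepsilon\,(p,r)_1.$$
For $\varepsilon=1$ the ground-state energy is $F_{\min}$. For $\varepsilon=-1$, either $\Omega$ is an odd multiple of $\pi$, or there are both a $p$-wall and an $r$-wall. Either option can be realized. Hence

$$c\min\Big(\frac1L,\frac{\max(w_a,w_b)}\ell\Big)\le\Delta E_{\rm P,AP}\le C\min\Big(\frac1L,\max(w_a,w_b)\Big).\tag{13}$$

This also bounds the fraction $r_{\rm SW}$ of even samples whose ground state for $\varepsilon=-1$ is a SW, a quantity measured in Ref. [8]. Such samples must have $\max(w_a,w_b)\ge c/L$. The twist bound needs only a positive minimizer, which fails with probability at most $Ce^{-cL}$. For $y>1$ and large $L$, Lemma 3(a) therefore gives
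$$r_{\rm SW}\le\exp(-L^{1-\nu-\epsilon}).$$

**3.1.2 The domain-wall energy $\Delta E_c$.** The R BC reads
$$e^{i(\Theta_{L+1}+\Theta_1)}(p,r)_{L+1}=\varepsilon\,(p_1,-r_1).$$
The phase is absorbed by a global rotation. One wall of either kind is necessary and sufficient, so

$$cw/\ell\le\Delta E_c\le Cw.\tag{14}$$

### 3.2 Odd samples

The P and AP BCs read
$$e^{i\Omega}(p,r)_{L+1}=i\varepsilon\,(r_1,-p_1).$$
Exchanging the legs reverses $\varepsilon$, so $\Delta E_{\rm P,AP}=0$. Both a wall and a twist $|\Omega|\ge\pi/2$ are necessary. One wall together with $\Omega=\pm\pi/2$ is sufficient.

The R BC requires only $(p,r)_{L+1}=\pm(r_1,p_1)$ and a global rotation. Thus $E_{\rm R}=F_{\min}$, and

$$c\max(1/L,\,w/\ell)\le\Delta E_c\le C\max(1/L,\,w).\tag{15}$$

### 3.3 All samples

Equations (12)–(15) prove the first two rows of the table and the convergence in probability. Averaging over the parity gives the third row. It remains to remove the corrections for $g>2/3$.

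Appendix B provides $n_0$ such that $A_{[x-n_0,x+n_0]}$ has an eigenvalue below $-c$ whenever $\sigma_x=-$. A positive solution of Eq. (7) makes $A+e$ positive definite on that interval. If $b_x$ were very small, Eq. (5) would make $e$ small on the whole interval, which is a contradiction.

Thus $b\ge c$ on every $-$ rung, and likewise $a\ge c$ on every $+$ rung. By Eq. (5), the rungs of each frustrated plaquette are anchors, for a suitable $\delta$.

Now take a maximal $+$ run and remove a bounded number of sites from each end. On the remaining interval, if there is one, Lemma 2 makes $b\le1/2$ and $|e_x|\le g$. At its ends, $b\asymp1$ by Eq. (5).

Let $x_0$ minimize $b$ on this interval, and put $\rho_x=b_{x-1}/b_x$. To the left of $x_0$, starting from $1\le\rho_{x_0}\le B$, Eq. (7) gives

$$\rho_x=B+e_x-1/\rho_{x+1}\ge1+g,\qquad|\rho_x-z|\le|e_x|+|\rho_{x+1}-z|/z.$$

The first inequality makes $\sum b_x^2$ bounded, and hence $\sum|e_x|$ too. The second then makes $\sum|\rho_x-z|$ bounded. The same argument applies to the right of $x_0$. Consequently $b_x\asymp z^{-d_x}$, where $d_x$ is the distance to the nearest $-$ rung.

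If $l_\pm$ are the lengths of the longest $\pm$ runs, this gives $w_b\asymp z^{-l_+}$ and $w_a\asymp z^{-l_-}$ in even samples. In odd samples $w\asymp z^{-l}$, with $l$ the length of the longest run. The resistance $\mathcal R$ to the nearest anchor is at most $C(1/w_b+\ell)$, with $w_a$ or $w$ in the corresponding cases. By Eq. (12), the term $\ell$ is negligible. The factors $1/\ell$ thus drop out of Eqs. (13)–(15).

Run lengths are independent geometric variables, and a sample contains at least $cL$ runs except with probability $Ce^{-cL}$. Therefore

$$\mathbb P(l_\pm\ge j)\le CL(1-q)^j,\qquad\mathbb P(l_\pm<j)\le e^{-cL(1-q)^j}+Ce^{-cL}.$$

By Eq. (9), $L^yz^{-l_\pm}$ has bounded moments and stays away from zero in probability. This completes the proof of Theorem 2. ∎

## §4 Results on the correlation lengths

The chirality of plaquette $x$ is $\kappa_x=(2\sqrt2)^{-1}\sum{\rm sgn}(J_{ij})\sin(\theta_i-\theta_j)$, summed around the plaquette. In the infinite ladder, define

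$$C_s(R)=[\langle\vec S_{(0,1)}\cdot\vec S_{(R,1)}\rangle^2],\qquad C_\kappa(R)=[\langle\kappa_0\kappa_R\rangle^2].$$

**Theorem 3.** *Fix $g$, $q$ and $\epsilon>0$. For all sufficiently small $T$ and all $R\ge R_0(T)$,*

$$\exp(-RT^{\nu-\epsilon})\le C_\kappa(R)\le\exp(-RT^{\nu+\epsilon}).$$

*The same bounds hold for $C_s$, with $\min(\nu,1)$ in place of $\nu$. Thus $\nu_\kappa=1/y$ and $\nu_s=\min(1/y,1)$.*

The Gibbs state is unique in one dimension. We work on a long open ladder, with estimates independent of its length.

### 4.1 Factorization

Let $\tau_x^p={\rm sgn}(p_xp_{x+1})$ and $\tau_x^r={\rm sgn}(r_xr_{x+1})$. The variables $\phi,\omega,\tau^p,\tau^r$ have a uniform product reference measure. Fixing $\phi$ at the ends of an interval makes its inside independent of its outside.

Given $\phi$ and $\omega$, the $\tau$'s are independent Ising bond variables, as in Wolff's embedding [10]. Their couplings are

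$$K_x^p=\frac2T\cos\omega_x\,|p_xp_{x+1}|,\qquad K_x^r=\frac2T\cos\omega_x\,|r_xr_{x+1}|.$$

The spin on the first leg is $e^{i\Theta}(p+ir)$, and the weight is even in each $\omega_x$. Up to a gauge sign, it follows that

$$\langle\vec S_{(0,1)}\cdot\vec S_{(R,1)}\rangle=\Big\langle\prod_x\cos\omega_x\,\Big(|p_0p_R|\prod_x\tanh K_x^p+|r_0r_R|\prod_x\tanh K_x^r\Big)\Big\rangle,\tag{16}$$

with products over $0\le x<R$. This is an exact counterpart of the factorization found for the Villain model [6].

For the chirality,
$$2\sqrt2\,\kappa_x=\sigma_{x+1}\sin2\alpha_{x+1}-\sigma_x\sin2\alpha_x-2\cos\omega_x\sin(\alpha_{x+1}-\alpha_x).$$
Put $k_0=-\kappa_0\,{\rm sgn}(p_1r_1)$ and $k_R=-\kappa_R\,{\rm sgn}(p_Rr_R)$. These are bounded by $\sqrt2$. They depend only on the $\phi,\omega,\tau$ variables of links $0$ and $R$, respectively. Hence

$$\langle\kappa_0\kappa_R\rangle=\Big\langle k_0k_R\prod_{x=1}^{R-1}\tanh K_x^p\tanh K_x^r\Big\rangle.\tag{17}$$

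Set $\lambda=\ln(1/T)$ and $E=T\lambda^4$. Take an interval of $n\le C\lambda^2$ links and fix $\phi$ at its ends. Configurations with all $\tau=1$ that lie within $cT$ of the minimizer in every coordinate have excess energy at most $nT$. Their reference measure is at least $(cT)^{2n}$. So the energy of the interval obeys, for all end values,

$${\rm Prob}(\mathcal H-F_{\min}>E)\le e^{-\lambda^4+n}(C/T)^{2n}\le e^{-\lambda^3}.\tag{18}$$

### 4.2 Upper bounds

Take $t>\nu$ and a word from Lemma 3(a), with $v=T$ and $m=\lceil\sqrt\lambda\rceil$. Fix $\phi$ at its ends. By Eq. (18) and Lemma 2, with probability $1-o(1)$ all its central sites have $\phi_x\le\varrho:=\sqrt T\lambda^3$. With the same probability there is no $p$-wall between them, since such a wall would cost at least 1.

On this event, represent the central sites by signed angles $\alpha_x\in[-\varrho,\varrho]$, with relative signs $\tau^r$. Condition on the $\omega$'s and on the two outermost of these angles. The energy of the remaining angles is, up to a constant,

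$$\sum\cos\omega_x\,(\alpha_{x+1}-\alpha_x)^2+2g\sum\alpha_x^2+O(m\varrho^4).$$

Since $m\varrho^4=o(T)$, their density is within a factor $1+o(1)$ of a Gaussian restricted to the box.

The unrestricted Gaussian has variances at most $T/(4g)$. By the maximum principle, its mean at distance $d$ from the fixed angles is at most $\varrho(1+g)^{-d}$ in modulus. It therefore stays in the box with probability $1-o(1)$, and its means at the middle link are $o(\sqrt T)$.

Thus $K^r\le C$ on the middle link with probability at least $1/2$. The conditional expectation of $\prod\tanh K^r$ over the word is at most $1-c$.

Divide $[1,R]$ into segments of the length of the word, which is $O(\lambda)$, and condition on $\phi$ at all their ends. Then $\langle\prod\tanh K^r\rangle\le(1-c)^N$, where $N$ counts the segments that carry such a word. Each does so with conditional probability at least $T^{t+o(1)}$. For large $R$,

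$$\Big[\Big\langle\prod\tanh K^r\Big\rangle^2\Big]\le\exp(-RT^{t+o(1)}),$$

and the same holds for $K^p$. By Eqs. (16) and (17), this bounds both $C_s$ and $C_\kappa$.

Finally, given the $\alpha$'s, the $\omega_x$ are independent, with densities proportional to $e^{2\gamma_x\cos\omega/T}$ and $|\gamma_x|\le1$. Each has $\langle\cos\omega_x\rangle\le1-cT$. So Eq. (16) also gives $C_s(R)\le e^{-cRT}$.

### 4.3 Lower bounds

We use the Erdős–Lovász local lemma in the following form [11]. Let $\mathcal A_1,\dots,\mathcal A_N$ be events. Suppose that each $\mathcal A_x$ has probability at most $u$, conditionally on any event determined by the $\mathcal A_{x'}$ with $|x'-x|>k$, and that $8ku\le1$. Then each has probability at most $2u$, conditionally on the absence of any set of the others. In particular, none occurs with probability at least $(1-2u)^N$.

*Choice of samples.* Take $t<\nu$, $v=T^{1-\epsilon}$ and $\ell=\lceil\lambda^2\rceil$. Let $\mathcal G$ be the set of samples with two properties:

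- No $\mathcal B_x$ occurs for $-3\ell\le x\le R+3\ell$.
- Each of the links $0$ and $R$ has $\ell_0$ plus rungs on its left and $\ell_0$ minus rungs on its right.

Conditioning the Markov chain outside a window changes probabilities inside by a bounded factor. The local lemma thus applies to the $\mathcal B_x$, with $u=Cv^t$.

First exclude those $\mathcal B_x$ that do not involve the prescribed rungs. The prescribed signs then still have probability at least $c$. The remaining $O(\ell)$ events have total conditional probability $O(\ell u)=o(1)$. Hence

$$\mathbb P(\mathcal G)\ge c\,e^{-C(R+\ell)v^t}.\tag{19}$$

*Thermal estimates.* Fix a sample in $\mathcal G$ and a link $0\le x\le R$, and condition on $\phi_{x\pm3\ell}$. The minimizer has $a^2,b^2\ge v$ within distance $\ell+1$ of $x$, and it has an anchor there. By Eqs. (2), (18) and Lemma 1, the following hold with probability at least $1-e^{-\lambda^3}$:

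- At $x$ and $x+1$, one has $U,V=1+O(\sqrt{\ell E/v})=1+o(1)$.
- The twist obeys $\omega_x^2\le CE$, and so $K_x^p,K_x^r\ge cT^{-\epsilon}$.
- There is no wall at link $x$, because $v\gg E$.

For $x=0$ and $x=R$, these properties also give $k_x\ge c_0$ for a constant $c_0>0$. Indeed, by Eq. (6), $j$ increases through the prescribed $+$ run and decreases through the $-$ run, so it is largest at link $x$. The angle $\phi^*$ rises by a fixed amount between the centers of the two runs. Hence $j_x\ge c$, and

$$2\sqrt2\,k_x=\sin2\phi_x+\sin2\phi_{x+1}+2\cos\omega_x\sin(\phi_{x+1}-\phi_x)\ge c.$$

*Spin correlation.* Apply the local lemma to the events that $\omega_x^2>CE$, or $K_x^p<cT^{-\epsilon}$, or $|p_x|<\sqrt v/2$. The integrand of Eq. (16) is nonnegative, so that expression is at least $cv\,e^{-CRE}$.

*Chiral correlation.* Given $\phi$ and $\omega$, declare each link $1\le x<R$ *cut* with probability $1-\tanh K_x^p\tanh K_x^r$, independently. Equation (17) is the expectation of $k_0k_R$ times the indicator that no link is cut. Apply the local lemma to the cuts and to the events $k_0<c_0$ and $k_R<c_0$, with $u=2e^{-\lambda^3}$. This gives

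$$\langle\kappa_0\kappa_R\rangle\ge\big(c_0^2(1-4u)-8u\big)(1-2u)^R.$$

Square these bounds and multiply by Eq. (19). For large $R$, the decay rates of $C_\kappa$ and $C_s$ are at most $Cv^t$ and $C(v^t+E)$, respectively. Since $t$ can be taken arbitrarily close to $\nu$ and $\epsilon$ is arbitrary, Theorem 3 follows. ∎

## §5 Summary and discussion

For the standard ±J ladder we have proved

$$[\Delta E_{\rm P,AP}^2]^{1/2}\asymp L^{-1.899\cdots},\qquad[\Delta E_c]\asymp L^{-1},\qquad\nu_s=\nu_\kappa=0.5263\cdots.$$

The higher-body corrections to the Villain model found in Ref. [8] do not change these exponents. The smaller stiffness slopes and the $1/T$ behavior seen there are crossovers. The fraction of SW samples vanishes at least as fast as a stretched exponential.

The picture of Ref. [6] has a sharp limit of validity. For $g<2/3$, a nearly collinear region can contain rungs of the wrong sign. Such regions are numerous enough to supply weaker links than the unfrustrated stretches do.

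At $q=1/2$, Eq. (9) would predict $y<1$, and hence unmasked decoupling, for $g<1/4$. Theorem 1(c) rules this out: with symmetric signs, $\nu_s=\nu_\kappa$ for every $g$. The exponent is also not monotonic in $g$. It tends to 2 as $g\to0$, tends to $\log_23$ as $g\downarrow2/3$, and increases thereafter.

Stronger frustration does remove the masking. For $g=1$ and $q>\sqrt3-1$,

$$\nu_\kappa=\frac{\ln[1/(1-q)]}{\ln(2+\sqrt3)}>1=\nu_s.$$

In this regime $\Delta E_{\rm P,AP}$ measures the spin exponent and $\Delta E_c$ the chiral one. This is the assignment proposed for two dimensions in Ref. [2], and anticipated for $y<1$ in Ref. [8]. On both sides of the threshold, $\nu_s$ is the inverse of the exponent of $\Delta E_{\rm P,AP}$, and $\nu_\kappa$ is the inverse of the exponent of $\Delta E_c$ in even samples.

We have not found a closed form for $y$ when $g\le2/3$, and Theorem 3 does not determine subleading factors. The proof uses the two-leg geometry and does not decide the question in higher dimensions.

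## Appendix A: Statistics of weak links

**The function $\Lambda$.** Subintervals of a stable interval are stable. Fischer's inequality for positive definite matrices gives $D_{[1,n+m]}\le D_{[1,n]}D_{[n+1,n+m]}$. Hence $Z_{n+m}\le Z_nZ_m$, and $\Lambda=\inf_n n^{-1}\ln Z_n$ exists and is convex.

A sufficiently long $-$ run is unstable, so stable words are exponentially rare. Since $D_{[1,n]}\le B^n$ on them, $\Lambda(t)<0$ for small $t$. The all-plus word has determinant at least $z^n$, so $\Lambda(t)\ge t\ln z+\ln(1-q)$. By convexity, $\Lambda$ is negative below a single point $\nu$ and positive above it.

**Proof of Lemma 3(b).** For $t<\nu$, some $Z_n(t)$ is less than 1. The determinant times the indicator of positive definiteness is continuous in the matrix. So this inequality survives the replacement of $A$ by $A+\eta$, for some $\eta>0$. The modified $Z_n$ are then summable.

By Markov's inequality, the probability that some $A_{[x+1,x+n]}+\eta$ is positive definite with determinant at least $M$ is at most $CM^{-t}$. The same holds to the left of $x$, independently given $\sigma_x$.

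Choose $\delta\le1/2$ such that $b_k\le\delta$ implies $e_k\le\eta$. Suppose that the intervals of length $\ell$ on both sides of $x$ are regular, and that $b_x<\sqrt v<\delta/B$. Let $x+n+1$ be the first site to the right with $b>\delta$. Then $1\le n<\ell$.

On $I=[x+1,x+n]$, the positive solution of Eq. (7) makes $A_I+e$ positive definite, and hence $A_I+\eta$ too. Solving the recursion and dropping the negative term in $b_x$ gives

$$\delta<b_{x+n+1}\le\det(A_I+e)\,b_{x+1}\le\det(A_I+\eta)\,B\sqrt v.$$

The same happens on the left. Let $\mathcal B_x$ be the event that one side is irregular, or that for $h$ or $-h$ both sides have such an interval, with $n<\ell$ and $M=\delta/(B\sqrt v)$. Its probability is at most $C(v^t+e^{-c\ell})$. ∎

**Proof of Lemma 3(a).** For $t>\nu$, we have $Z_n\ge e^{n\Lambda}$ with $\Lambda>0$. To each stable word on $[1,n]$ with determinant above 1, attach a subinterval $I$ that maximizes $D_I$. Sort the words by $I$ and by the dyadic range $D_I\in[M,2M)$. There are $O(n^3)$ classes.

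For some $I=[i,k]$ and $M$, the stable words on $I$ whose determinant lies in $[M,2M)$ and is not exceeded by any subinterval therefore have probability at least $cn^{-3}e^{n\Lambda}M^{-t}$. Add a $+$ rung at each end, and call the resulting words *blocks*.

Put $\rho=1/(gM)$, and fix $n$ large. Then $M$ is large and $\rho<\min(g,1)$. Moreover, the blocks have total probability at least $\rho^t$ given the preceding rungs. By reversibility, so do their mirror images.

On a block define $\psi_{i-1}=1$, $\psi_{k+1}=\rho$, and

$$\psi_x=\frac{D_{[x+1,k]}+\rho D_{[i,x-1]}}{D_I}\qquad(x\in I).$$

This positive function satisfies $\psi_{x+1}+\psi_{x-1}=(2+2h_x)\psi_x$ on $I$. Maximality of $D_I$ gives

$$\psi_i\le1+\rho/D_I\le1+g,\qquad\psi_k\le1/D_I+\rho\le(1+g)\rho.$$

Continue $\psi$ as a constant on both sides. At the two added rungs, $\psi_{x+1}+\psi_{x-1}\le(2+g)\psi_x$.

Now add on $I$ a small multiple of the positive vector $A_I^{-1}\mathbf 1$. There are finitely many blocks, so for a common $\eta\in(0,g)$ we obtain

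$$\psi_{x+1}+\psi_{x-1}\le(2+2h_x-2\eta)\psi_x$$

at every site of every block. For all sufficiently small $\delta$, the profile $\bar b=\delta\psi$ has $(\bar a_{x+1}+\bar a_{x-1})/\bar a_x\ge2-\eta$. It therefore satisfies Eq. (11). Fix such a $\delta$.

Form a word from a ramp down to $\bar b=\delta$, then $N$ blocks, $2m+1$ plus rungs, $N$ mirrored blocks, and a ramp up. Rescale the profiles so that they agree across each junction, and keep $\bar b=\delta\rho^N$ on the central rungs. This is a barrier.

Choose the least $N$ with $\rho^{2N}\le v$. These words have length at most $C\ln(1/v)+2m$ and probability at least $c\rho^{2Nt}(1-q)^{2m}\ge c'v^t(1-q)^{2m}$. ∎

## Appendix B: Proof of Theorem 1

Write $D_n=D_{[1,n]}$, with $D_0=1$ and $D_{-1}=0$. Then $D_n=(2+2h_n)D_{n-1}-D_{n-2}$, and $[1,n]$ is stable exactly when $D_1,\dots,D_n>0$.

**(a) Strong rungs.** Suppose that $\sigma_x=-$. The quadratic form of $A$ on the vector $z^{-|k-x|}$ is largest when all other rungs are $+$. It then equals

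$$z-1/z-4g=2\sqrt{g^2+2g}-4g,$$

which is negative exactly when $g>2/3$. Truncating the vector gives the $n_0$ used in §3.3.

A stable word can therefore have $-$ rungs only within $n_0$ of its ends. Its determinant is at most that of the all-plus word, which is $\asymp z^n$. Thus $Z_n(t)\asymp(1-q)^nz^{tn}$, and Eq. (9) follows.

**(b) Weak rungs.** The ratio $\zeta_n=D_n/D_{n-1}$ evolves by $\zeta\mapsto2+2h-1/\zeta$. Under $+$ rungs, every $\zeta>1/z$ converges geometrically to $z$. A $-$ rung sends $z$ to $z-4g$, which exceeds $1/z$ when $g<2/3$.

Choose $\zeta_*<z$ close to $z$, and then $k$ large. The half-line $[\zeta_*,\infty)$ is preserved by a $+$ rung, and also by a $-$ rung followed by $k$ plus rungs.

Consider a word that starts with $+$ and has $j$ minus rungs, each followed by at least $k$ plus rungs. It is stable, its determinant is at least $c^{j+1}z^n$, and its probability is at least $c^{j+1}(1-q)^n$. Summing over the subsets of positions spaced by $k+1$ gives

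$$\Lambda(t)\ge t\ln z+\ln(1-q)+\frac{\ln(1+c^{1+t})}{k+1}.$$

This proves (b).

**(c) The inequality $y>1$.** For $g>2/3$ it follows from $z>3$. Let $g\le2/3$ and $q=1/2$. Put $W_n=D_n-D_{n-1}$, so that $W_{n+1}=W_n+2h_{n+1}D_n$. Let $M_n=(W_n)_+$ if $[1,n]$ is stable, and $M_n=0$ otherwise. On stable words,

$$\mathbb E[M_{n+1}\mid\text{past}]-M_n=\tfrac12(2gD_n-|W_n|)_+,$$

so $M_n$ is a submartingale.

If $M_n>0$, then $\chi=W_n/D_n\in(0,1]$. A $-$ rung sends $\chi$ to $(\chi-2g)/(1+\chi-2g)$. After at most $\lceil1/(2g)\rceil$ such rungs, $\chi$ enters $[-3g/4,3g/2]$ for the first time. At that moment $D$ retains at least $2/3$ of its initial value, and the next expected increment is at least $gD/4$.

Since $M_n\le D_n$ on stable words, $\mathbb E M_n$ grows by a factor $1+c$ in a bounded number of steps. Hence $\Lambda(1)>0$ and $\nu<1$.

**(c) The limit $g\to0$.** Put $N=(2g)^{-2/3}$, $X_n=D_n$ and $Y_n=N(D_n-D_{n-1})$. Then

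$$Y_n=Y_{n-1}+N^{-1/2}\sigma_nX_{n-1},\qquad X_n=X_{n-1}+Y_n/N.$$

Let $s=(X^2+Y^2)^{1/2}$. For any $C^2$ function $\Phi$ on the punctured plane that is homogeneous of degree $t$, Taylor's formula gives, uniformly as $N\to\infty$,

$$\mathbb E[\Phi(X_n,Y_n)\mid\text{past}]=\Phi+N^{-1}\big(\mathcal L\Phi+o(1)s^t\big),\qquad\mathcal L=Y\partial_X+\tfrac12X^2\partial_Y^2.\tag{20}$$

The right side is evaluated at $(X_{n-1},Y_{n-1})$. Stability is lost when $X_n\le0$, and this first happens within an angle $O(1/N)$ of the negative $Y$ axis.

After a change of time, $(X^3/3,Y)$ under $\mathcal L$ is an integrated Brownian motion together with its velocity. The harmonic function of that process, killed at zero, is known [12] and has been used to control discrete walks [13]. We need it in the following explicit form. With $\gamma=2^{-2/3}$, let

$$f(u)=e^{u^3/3}\big[u\,{\rm Ai}(\gamma u^2)-2\gamma\,{\rm Ai}'(\gamma u^2)\big].$$

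Airy's equation gives $f'=e^{u^3/3}{\rm Ai}(\gamma u^2)>0$ and $f''-2u^2f'+uf=0$. Since $f(-\infty)=0$, we have $f>0$. Thus $\Phi_0=X^{1/2}f(Y/X)$ is positive for $X>0$ and satisfies $\mathcal L\Phi_0=0$.

The Airy expansions show that $u^{-1/2}f(u)$ has a differentiable asymptotic series in $u^{-3}$ as $u\to+\infty$, with positive leading term. As $u\to-\infty$, $f$ decays as a power times $e^{-2|u|^3/3}$. So $\Phi_0^{2t}$ extends to a homogeneous $C^2$ function on the punctured plane. It is positive on the positive $Y$ axis and zero on the negative one. For $X>0$,

$$\mathcal L\Phi_0^{2t}=t(2t-1)\,\Phi_0^{2t-2}\,Xf'(Y/X)^2.$$

Fix $t\ne1/2$, let $\varsigma={\rm sgn}(2t-1)$, and put

$$\Phi=\Phi_0^{2t}+\varsigma\big(\epsilon_1XYs^{t-2}-\epsilon_2s^t\big).$$

On the unit half-circle $X\ge0$, the function $\varsigma\mathcal L\Phi_0^{2t}$ is nonnegative, and positive except at the endpoints. At the endpoints, $\mathcal L(XYs^{t-2})=1$. Taking $\epsilon_1$ small, and then $\epsilon_2$ smaller, gives

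$$\varsigma\,\mathcal L\Phi\ge cs^t\qquad(X\ge0).$$

*If $t<1/2$,* then $\Phi\asymp s^t$ on $X\ge0$. For large $N$, $\Phi$ is also positive at the points where stability is lost. By Eq. (20), $\mathbb E[\Phi(X_n,Y_n);\text{stable}]$ shrinks by a factor $1-c/N$ at each step. Hence $\Lambda(t)<0$.

*If $t>1/2$,* then for large $N$, $\Phi$ is positive at the initial point $(1,N)$ and negative where stability is lost. By Eq. (20), $\mathbb E[\Phi_+(X_n,Y_n);\text{stable}]$ grows by a factor $1+c/N$ at each step. Since $\Phi_+\le CN^t(D_n^t+D_{n-1}^t)$ on stable words, $\Lambda(t)>0$.

For each fixed $t\ne1/2$, the sign of $\Lambda(t)$ at small $g$ is therefore that of $t-1/2$. Hence $\nu\to1/2$ and $y\to2$. ∎
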